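# A short proof of the Ceballos–Pilaud theorem on denominator vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ceballos and Pilaud proved that three quantities coincide in a cluster algebra of finite type: the entries of denominator vectors with respect to any cluster, the compatibility degrees of almost positive roots, and the signed coordinates of the root function of a subword complex. We give a short proof by identifying all three with one explicit root coefficient. The symmetry of this coefficient replaces the structure theory of cluster complexes and subword complexes used in the original proof.

## 1. The theorem

Let $\Phi$ be a finite crystallographic root system of rank $n$, possibly reducible, with invariant inner product $(\cdot,\cdot)$ and longest Weyl group element $w_0$. Two simple reflections are *neighbours* if they do not commute. Fix an ordering $\mathsf c=(s_1,\dots,s_n)$ of the simple reflections and put $c=s_1\cdots s_n$. Let $\mathsf w$ be the lexicographically first subword of $\mathsf c^\infty=\mathsf c\,\mathsf c\cdots$ that is a reduced word for $w_0$. Set
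$$Q=\mathsf c\,\mathsf w=(q_1,\dots,q_m).$$

For a position $j\in[m]$, let $\alpha_j$ and $\omega_j$ be the simple root and fundamental weight of the letter $q_j$. Write $[v:\alpha_j]$ for the coefficient of $\alpha_j$ in $v$ in the basis of simple roots. Put $e_j=(\alpha_j,\alpha_j)/2$ and $a_{ij}=(\alpha_i,\alpha_j)/e_i$. Then
$$(\omega_j,v)=e_j[v:\alpha_j],\qquad q_i\alpha_j=\alpha_j-a_{ij}\alpha_i,\qquad q_j\omega_j=\omega_j-\alpha_j .$$
A letter different from $q_j$ fixes $\omega_j$, so it does not change the coefficient of $\alpha_j$.

Call a position $j$ *last* if the letter $q_j$ does not occur after it. The *rotation* $\tau$ is the permutation of $[m]$ that sends $j$ to the next occurrence of $q_j$, or, if $j$ is last, to the first occurrence of $w_0q_jw_0$.

We recall the three degrees considered in [CP].

**Roots.** Let $\Phi_{\ge-1}$ be the set of positive roots and negative simple roots. Define a bijection $\vartheta:[m]\to\Phi_{\ge-1}$ by
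$$\vartheta(j)=-\alpha_j\quad(j\le n),\qquad \vartheta(j)=q_{n+1}\cdots q_{j-1}\alpha_j\quad (j>n).$$
The *$c$-compatibility degree* is the function $(\alpha\,\|_c\,\beta)$ on $\Phi_{\ge-1}\times\Phi_{\ge-1}$ that is unchanged when $\tau_c=\vartheta\tau\vartheta^{-1}$ is applied to both arguments and satisfies $(-\alpha_i\,\|_c\,\beta)=[\beta:\alpha_i]$ for $i\le n$.

**Denominators.** Consider the coefficient-free cluster algebra with initial cluster $X_c=\{x_1,\dots,x_n\}$ and exchange matrix $b_{ij}=\operatorname{sgn}(i-j)\,a_{ij}$. Mutating a seed $((y_i),(b_{ij}))$ at $k$ replaces $y_k$ by
$$\Big(\prod_{b_{ik}>0}y_i^{b_{ik}}+\prod_{b_{ik}<0}y_i^{-b_{ik}}\Big)\Big/\,y_k .$$
By the Laurent phenomenon [FZ1], each cluster variable $y$ is a Laurent polynomial over $\mathbb Z$ in each cluster $X$. For $x\in X$, let $d_X(x,y)$ be minus the least exponent of $x$ in this expansion. These numbers form the *denominator vector* $\mathbf d(X,y)$.

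Let $\psi(j)$ be the cluster variable whose denominator vector with respect to $X_c$ is $\vartheta(j)$, written in the basis of simple roots. This makes sense by fact (B) below.

**Root function.** A set $I\subseteq[m]$ is a *$\mathsf c$-cluster* if $\psi(I)$ is a cluster. Put
$$r(I,j)=\Big(\prod_{l<j,\ l\notin I}q_l\Big)\alpha_j ,$$
with the factors in increasing order. Expand $r(I,j)=\sum_{i\in I}\rho_i(j)\,r(I,i)$. Set $\{i\,\|\,j\}_I=\rho_i(j)$ if $j>i$, and $\{i\,\|\,j\}_I=-\rho_i(j)$ if $j\le i$.

We compare all three degrees with the number obtained by moving $\alpha_j$ through the letters between $j$ and $i$ and reading off the coefficient of $\alpha_i$:
$$
K(i,j)=\begin{cases}
[\,q_{i+1}q_{i+2}\cdots q_{j-1}\,\alpha_j:\alpha_i\,]& i<j,\\
-1& i=j,\\
[\,q_{i-1}q_{i-2}\cdots q_{j+1}\,\alpha_j:\alpha_i\,]& i>j.
\end{cases}
$$

**Theorem.** *Let $i,j\in[m]$.*

*(a) The $c$-compatibility degree exists and is unique, and $(\vartheta(i)\,\|_c\,\vartheta(j))=K(i,j)$.*

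*(b) For every $\mathsf c$-cluster $I\ni i$, the roots $r(I,k)$, $k\in I$, form a basis, and $\{i\,\|\,j\}_I=K(i,j)$.*

*(c) For every cluster $X\ni\psi(i)$, we have $d_X(\psi(i),\psi(j))=K(i,j)$.*

Thus the three degrees are independent of the choices of $I$ and $X$, and they coincide. This is [CP, Theorem 3.1], together with the well-definedness statements on which it rests.

### Background facts

We use two standard facts. The second is needed even to state the theorem.

**(A)** *If $\mathsf w$ omits an occurrence of $s$ in $\mathsf c^\infty$, then it omits all later occurrences of $s$ and of the neighbours of $s$.* See [Sp, CLS].

**(B)** *The map $y\mapsto\mathbf d(X_c,y)$ is a bijection from the cluster variables to $\Phi_{\ge-1}$.* See [FZ2, Theorem 1.9] for bipartite $c$, and [YZ, Theorems 1.4 and 1.8] in general.

The appendix proves both, so the paper depends only on basic facts about Weyl groups and on the Laurent phenomenon.

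## 2. Previous work and what is new

To my knowledge, the proof in [CP] is the only earlier proof of the whole theorem. In type $A$, the statement about denominators goes back to [CCS].

Later work treats parts of the theorem in greater generality. Reading and Stella [RS1] show by a subtraction-free argument that mutating the initial cluster changes only one entry of a denominator vector, but they quote [CP] for finite type. Cao and Li [CL] prove that $d_X(x,y)$ is independent of $X$ in every skew-symmetrizable cluster algebra, using scattering diagrams. Cao, de St. Germain and Lu [CGL] relate denominators to tropical friezes and to Ringel's cluster-hammock functions [Ri], using Fock–Goncharov duality.

What is new here is the proof. Besides (B), the proof in [CP] relies on the six results in the left column below. Section 3 uses none of them.

| Used in [CP] | Here |
|---|---|
| The clusters containing a given variable are connected by mutations | Replaced by the symmetry (3) |
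| The cluster complex is a subword complex [CLS, Theorem 2.2] | Not needed |
| The root configuration is a basis [PS] | The dual basis is written down in Step 3 |
| Flip and update rules for root functions [CLS, Lemmas 3.3, 3.6] | Replaced by the same dual basis |
| Behaviour under a change of Coxeter element [CLS, Propositions 3.9, 4.3] | Not needed, as $Q$ stays fixed |
| The rotation of cluster variables is induced by a mutation sequence | Not needed |

The two main new steps are the direct computation of the coordinates of $r(I,j)$ in Step 3 and the induction by symmetry that ends Step 4.

Several ingredients are known. Formula (2) is a variant of the bilinear formulas in [FZY, Proposition 3.1] and [RS2], and (3) corresponds to the duality in [FZY, Proposition 3.3]. The weights $\lambda_j$ are the $g$-vectors of [YZ], and their relation to root configurations appears in [BS]. Recurrence (8) is the tropical frieze relation, known for cluster-hammock functions [CGL]. Tropical points are used as in [FG]. Everything we need about these objects is proved below.

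## 3. Proof of the theorem

View $Q$ as a subword of $\mathsf c^\infty$. By (A), **the occurrences of two neighbours alternate in $Q$**. Also by (A), on positions that are not last, $\tau$ is the shift by $n$ places in $\mathsf c^\infty$, so it preserves their order.

### Step 1. Symmetry

Put
$$\pi_j=q_1\cdots q_{j-1},\qquad \beta_j=\pi_j\alpha_j,\qquad \lambda_j=\pi_j\omega_j .$$
Orient each edge of the Dynkin diagram away from the letter that comes first in $\mathsf c$. Read $Q$ from left to right, and at time $j$ reverse all edges at $q_j$. By alternation, $q_j$ is a source just before this reversal.

Conjugating a Coxeter element by its first letter moves that letter to the end. By induction, $\pi_j^{-1}c\pi_j$ is therefore the Coxeter element of the current orientation. In particular, it equals $q_j$ times a product of the other letters. Applying it to $\omega_j$ gives
$$c\lambda_j=\pi_{j+1}\omega_j=\lambda_j-\beta_j. \tag{1}$$
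Using (1) and $-\beta_j=\pi_{j+1}\alpha_j$, we can rewrite the definition of $K$ as
$$
e_iK(i,j)=\begin{cases}(c\lambda_i,\beta_j)& j\ge i,\\ -(\lambda_i,\beta_j)& j\le i.\end{cases}\tag{2}
$$
Both lines give $-e_i$ when $j=i$. Since $c$ is an isometry,
$$(c\lambda_i,\beta_j)=(c\lambda_i,\lambda_j-c\lambda_j)=(c\lambda_i-\lambda_i,\lambda_j)=-(\lambda_j,\beta_i).$$
Hence
$$e_iK(i,j)=e_jK(j,i). \tag{3}$$

We also have a vanishing rule.

**(Z)** *If $i\ne j$, and one of the letters $q_i,q_j$ occurs only once in the segment of $Q$ between $i$ and $j$, ends included, then $K(i,j)=0$.*

For the letter $q_i$ this is immediate from the definition of $K$. For $q_j$ it then follows from (3).

### Step 2. Roots

The letters $q_1,\dots,q_n$ are distinct, so the definition of $K$ gives
$$K(i,j)=[\vartheta(j):\alpha_i]\qquad\text{for } i\le n. \tag{4}$$

If $j$ is not last, then $\lambda_{\tau j}=\pi_{j+1}\omega_j=c\lambda_j$. If $j$ is last, then $c\lambda_j=\pi_{m+1}\omega_j=cw_0\omega_j$, so $\lambda_{\tau j}=-w_0\omega_j=-\lambda_j$. Since $\beta_j=(1-c)\lambda_j$, we likewise have $\beta_{\tau j}=c\beta_j$ in the first case and $\beta_{\tau j}=-\beta_j$ in the second. In both cases $e_{\tau j}=e_j$.

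We claim that $K(\tau i,\tau j)=K(i,j)$. This is trivial for $i=j$, and by (3) we may assume $i<j$.

- If neither position is last, then $\tau i<\tau j$, and both vectors in (2) are multiplied by $c$.
- If only $j$ is last, then $\tau j<\tau i$, and $e_iK(\tau i,\tau j)=-(c\lambda_i,-\beta_j)=e_iK(i,j)$.
- If only $i$ is last, then $\tau i<\tau j$, and (2) gives $K(\tau i,\tau j)=-K(i,\tau j)$. This and $K(i,j)$ both vanish by (Z).
- If both are last, then $\tau i,\tau j\le n$, and both sides vanish by (Z).

Thus $K$ has the two properties that define the $c$-compatibility degree. They determine it uniquely, because every $\tau$-orbit meets $[n]$. This proves (a).

Rotating $i$ into $[n]$ and using (4) also gives
$$K(i,j)\ge0\qquad\text{for } i\ne j. \tag{5}$$

### Step 3. The root function

Call a set $I$ of $n$ positions *compatible* if $K(i,k)=0$ for all distinct $i,k\in I$. We prove the conclusion of (b) for every compatible set $I$. Step 4 will show that every $\mathsf c$-cluster is compatible.

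Let $t_k=\pi_kq_k\pi_k^{-1}$ be the reflection in $\beta_k$. For $k<j$, multiplying $q_1\cdots q_{j-1}$ on the left by $t_k$ deletes the factor $q_k$. Deleting factors from right to left, we get
$$r(I,j)=t_{k_1}\cdots t_{k_p}\beta_j ,$$
where $k_1<\dots<k_p$ are the elements of $I$ smaller than $j$.

Let $i,k\in I$. By (2) and compatibility, $t_k$ fixes $\lambda_i$ if $k<i$ and fixes $c\lambda_i$ if $k>i$. By (1), $t_i\lambda_i=c\lambda_i$. So $t_{k_p}\cdots t_{k_1}\lambda_i$ equals $c\lambda_i$ if $j>i$, and equals $\lambda_i$ if $j\le i$. Pairing with $\beta_j$ and using (2) gives
$$
(\lambda_i/e_i,\ r(I,j))=\begin{cases}K(i,j)& j>i,\\ -K(i,j)& j\le i.\end{cases}\tag{6}
$$
For $j\in I$, the right side is $1$ if $j=i$ and $0$ otherwise. Hence $(r(I,i))_{i\in I}$ and $(\lambda_i/e_i)_{i\in I}$ are dual bases. The left side of (6) is therefore $\rho_i(j)$, and so $\{i\,\|\,j\}_I=K(i,j)$.

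### Step 4. Denominators

**Tropical points.** Let $\mathbb P$ be the set of rational functions obtained from a cluster by addition, multiplication and division. The exchange relations show that $\mathbb P$ is the same for all clusters. A *tropical point* is a map $\delta:\mathbb P\to\mathbb Z$ with
$$\delta(yz)=\delta(y)+\delta(z),\qquad \delta(y+z)=\max(\delta(y),\delta(z)).$$
It is determined by its values on any one cluster $X$. These values can be prescribed freely: substitute $t^{\delta(x)}$ for each $x\in X$ and take the degree in $t$. This respects sums because positive coefficients cannot cancel.

For the same reason, minus the order of vanishing along $x=0$, in the coordinates $X$, is a tropical point. Consequently:

**(T)** *If a tropical point $\delta$ equals $-1$ at $x\in X$ and $0$ on the rest of $X$, then $\delta(y)=d_X(x,y)$ for every cluster variable $y$.*

**One tropical point for each position.** Starting from $X_c$, mutate at the vertices $q_1,\dots,q_m$ in turn. Let $x_j$ be the variable removed at time $j$. For $j\le n$ this agrees with the earlier notation.

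By Step 1, each of these mutations is at a source, so it only changes signs in the exchange matrix. If $k$ is not last, each neighbour of $q_k$ occurs exactly once between $k$ and $\tau k$. So the exchange relation at time $k$ is
$$x_k\,x_{\tau k}=1+\prod_{k<l<\tau k}x_l^{-a_{lk}}. \tag{7}$$
For every $i$, the function $K(i,\cdot)$ satisfies the tropical form of this relation:
$$K(i,k)+K(i,\tau k)=\max\Big(0,\ \sum_{k<l<\tau k}-a_{lk}K(i,l)\Big). \tag{8}$$
To check (8), sum the identities $\pi_{l+1}\alpha_k-\pi_l\alpha_k=-a_{lk}\beta_l$ over $k<l<\tau k$. This gives
$$\beta_k+\beta_{\tau k}=\sum_{k<l<\tau k}-a_{lk}\beta_l .$$

- Suppose $i\le k$ or $i\ge\tau k$. By (2), $K(i,l)$ is one fixed linear function of $\beta_l$ for $k\le l\le\tau k$. So the left side of (8) equals the sum on the right, which is nonnegative by (5).
- Suppose $k<i<\tau k$. By (Z), the left side vanishes, as does each term of the sum with $l\neq i$. The remaining term is $a_{ik}\le0$.

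Let $\delta_i$ be the tropical point with $\delta_i(x_j)=K(i,j)$ for $j\le n$. Every $j>n$ equals $\tau k$ for some $k<j$ that is not last. So (7), (8) and induction on $j$ give
$$\delta_i(x_j)=K(i,j)\qquad\text{for all } i,j\in[m]. \tag{9}$$
Taking $i\le n$ and using (4) and (T), we find $\mathbf d(X_c,x_j)=\vartheta(j)$. By (B), $x_j=\psi(j)$, and these are all the cluster variables.

**Every $\mathsf c$-cluster is compatible.** We use induction on the number of mutations from $X_c$. The set $[n]$ is compatible by (Z).

Let $X=\{x_i:i\in I\}$ be a cluster with $I$ compatible. Suppose a mutation replaces $x_k$ by
$$x_l=(M+M')/x_k .$$
Here $M$ and $M'$ are monomials in $X\setminus\{x_k\}$ with no common variable. Let $i\in I\setminus\{k\}$. By (9), $\delta_i$ equals $-1$ at $x_i$ and $0$ on the rest of $X$. So $\delta_i(M)$ and $\delta_i(M')$ are nonpositive, and at least one is zero. Hence
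$$K(i,l)=\delta_i(x_l)=\max(\delta_i(M),\delta_i(M'))-\delta_i(x_k)=0 .$$
By the symmetry (3), $K(l,i)=0$ as well. The new set of positions is therefore compatible, which completes the induction.

Together with Step 3, this proves (b). It also shows that (T) applies to $\delta_i$ in *every* cluster $X$ containing $x_i$. Therefore $d_X(x_i,x_j)=\delta_i(x_j)=K(i,j)$, which is (c). $\qquad\blacksquare$

## 4. Consequences

**Denominator vectors.** For every $\mathsf c$-cluster $I$, the theorem gives
$$\mathbf d(\psi(I),\psi(j))=(K(i,j))_{i\in I}.$$
For $j\notin I$ this vector is nonnegative by (5). It is nonzero because its entries are, up to sign, the coordinates of the root $r(I,j)$ in a basis. Together with the next paragraph, this recovers [CP, Corollaries 3.2–3.5].

**The bipartite case.** For $j>n$ we have $\vartheta(j)=c^{-1}\beta_j$. The formulas for $\beta_{\tau j}$ in Step 2 then show that $\tau_c$ acts by
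$$-\alpha_p\mapsto s_1\cdots s_{p-1}\alpha_p,\qquad s_n\cdots s_{p+1}\alpha_p\mapsto-\alpha_p\qquad(p\le n),$$
and acts as $c$ on the rest of $\Phi_{\ge-1}$. Thus $\tau_c=\sigma_1\cdots\sigma_n$, where $\sigma_p$ fixes the negative simple roots other than $-\alpha_p$ and otherwise acts as $s_p$.

For bipartite $c$, this is the product of the involutions $\tau_+$ and $\tau_-$ of [FZY]. The classical compatibility degree of [FZY] is invariant under both and satisfies $(-\alpha_i\,\|\,\beta)=\max(0,[\beta:\alpha_i])$. By the uniqueness in (a), it becomes $K$ when its diagonal values are changed from $0$ to $-1$.

**Noncrystallographic groups.** Steps 1–3 and the proof of (A) use no integrality. So (a), and (b) for compatible sets, hold for every finite Coxeter group.

## Appendix. Proofs of the background facts

A reader who accepts the published facts (A) and (B) can skip this appendix.

### Proof of (A)

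In this proof only, the symbols $q_k,\alpha_k,\omega_k,\pi_k,\beta_k,\lambda_k$ refer to the word $\mathsf c^\infty$. Periodicity gives $\beta_{k+n}=c\beta_k$ and $c\lambda_k=\lambda_{k+n}=\lambda_k-\beta_k$.

The roots $\beta_p=(1-c)\omega_p$ with $p\le n$ are exactly the positive roots that $c^{-1}$ makes negative. They are unitriangular in the simple roots, so $1-c$ is invertible.

Call $k$ *late* if one of $\beta_k,\beta_{k-n},\beta_{k-2n},\dots$ is negative. Let $k$ be the first late occurrence of its letter. Then $k>n$, the root $\beta_k$ is negative, and $c^{-1}\beta_k$ is positive. So $\beta_k=-\beta_p$ for some $p\le n$, and hence $\lambda_k=-\omega_p$.

Suppose $k<l<k+n$ and $q_l$ is a neighbour of $q_k$. Then $v=q_{k+1}\cdots q_{l-1}\alpha_l$ is a positive root involving $\alpha_l$ but not $\alpha_k$. Therefore
$$(\omega_p,\beta_l)=-(\omega_k,q_kv)=(\alpha_k,v)<0,$$
and $l$ is late. It follows that after a late occurrence of a letter, all occurrences of that letter and of its neighbours are late.

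It remains to show that $\mathsf w$ omits exactly the late positions. Every reduced word extends to one for $w_0$. So $\mathsf w$ is found by scanning $\mathsf c^\infty$ and keeping $q_k$ exactly when $u\alpha_k$ is positive, where $u$ is the product of the letters already kept.

Let $u_k$ be the product of the non-late letters before $k$. By what we have just shown, the late letters in $\pi_k$ can be commuted to its right end.

- If $k$ is not late, these letters fix $\alpha_k$. So $u_k\alpha_k=\beta_k$ is positive.
- If $k$ is the first late occurrence of its letter, they fix $\omega_k$, so $u_k\omega_k=-\omega_p$. This equality persists at later occurrences of that letter, since none of its occurrences from then on enters the product. At all these positions $(-\omega_p,u_k\alpha_k)=(\omega_k,\alpha_k)>0$, so $u_k\alpha_k$ is negative.

By induction, the scan keeps exactly the non-late positions. $\qquad\blacksquare$

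### Proof of (B)

Everything in Section 3 up to and including the equality $\mathbf d(X_c,x_j)=\vartheta(j)$ was proved without (B). It therefore suffices to show that every cluster has the form $X=\{x_i:i\in I\}$ with $I$ compatible. This holds for $X_c$. Suppose it holds for $X$, and let $X'$ be obtained by mutating $x_k$ to $z=(M+M')/x_k$.

Write $I=\{i_1<\dots<i_n\}$. By Step 3, $t_{i_n}\cdots t_{i_1}$ agrees with $c$ on the basis $(\lambda_i)_{i\in I}$, so it equals $c$. The letters outside $I$ thus have product $t_{i_1}\cdots t_{i_n}cw_0=w_0$. There are $\ell(w_0)$ of them, so they form a reduced word, and the roots $r(I,l)$ with $l\notin I$ are all the positive roots.

Choose $l\notin I$ with $r(I,l)=\pm r(I,k)$, as in the flip of [CLS]. Then $e_l=e_k$, and (6), (5) and (3) give
$$K(k,l)=K(l,k)=1,\qquad K(i,l)=K(l,i)=0\quad\text{for } i\in I\setminus\{k\}.$$
So $I'=(I\setminus\{k\})\cup\{l\}$ is compatible, and it remains to prove $z=x_l$.

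The exchange relation gives $\delta_l(z)=-1$, and $\delta_i(z)=0$ for $i\in I\setminus\{k\}$. By (T), the $\delta_i$ with $i\in I'$ compute denominator vectors with respect to $X'$. Evaluating them at $x_l$ shows that $x_l=zG$ for a polynomial $G\in\mathbb Z[X']$.

We finish with the usual irreducibility argument (cf. [GLS]). By the Laurent phenomenon, $z$ and $G$ are Laurent polynomials over $\mathbb Z$ in every cluster. In a cluster $Y\ni x_l$ their product is a unit, so each is a Laurent monomial in $Y$ up to sign.

For $y\in Y$, mutate $Y$ at $y$ and set all variables of the new cluster equal to $1$. Then $y=2$, the other elements of $Y$ equal $1$, and $z$ and $G$ take integer values. So $y$ has nonnegative exponent in both monomials. Since $zG=x_l$, it follows that $z\in\{\pm1,\pm x_l\}$. As $z$ is nonconstant and lies in $\mathbb P$, we conclude that $z=x_l$. $\qquad\blacksquare$
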